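\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf An elementary proof of the $L^2$-estimate for $\overline\partial$
on a lunar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We reprove the estimate of Huang and Li for the mixed
$\db$-problem on a lunar domain, using integration by parts in finitely many
frames. One argument covers the corner and both smooth pieces of the boundary.
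\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the main theorem of Huang and Li
\cite{HL}. The theorem concerns a domain $\Omega$ lying between two real
hypersurfaces $M_0$ and $M_1$, which meet to fourth order along a corner $E$.
Forms satisfy the $\db$-Dirichlet condition on $M_0$ and the $\db$-Neumann
condition on $M_1$, and the metric puts $E$ at infinite distance. Under a
condition on the Levi signatures, the theorem gives an $L^2$-estimate outside
a compact subset of $\Omega$. The cohomology is then finite dimensional.

This boundary value problem comes from Catlin's work \cite{Cat} on extending
CR structures, where the domain is uniformly thin. Huang and Li removed the
thinness assumption by changing the rate at which the metric blows up. Mixed
conditions on annuli, where the two pieces of the boundary stay apart, were
studied by Li--Shaw \cite{LS} and Chakrabarti--Harrington \cite{CH}.

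The only earlier proof for lunar domains that we know is the one in \cite{HL}.
It covers the corner by infinitely many anisotropically dilated charts with
bounded overlap. In each chart it uses a uniform subelliptic
$\frac12$-estimate, tangential Sobolev norms of order $\pm\frac12$, and a
Poincar\'e-type lemma quoted from \cite{Cat}. The rest of the boundary is
treated separately, with further small-scale coverings and the Hodge star
operator.

None of these steps is needed here. We use a single frame on a whole
neighborhood of a point of $E$, so that a finite partition of unity on the
ambient manifold suffices. In this frame we apply the divergence theorem
twice. The first application bounds $(a\Theta f,g)$, where
$\Theta=L_n-\ov L_n$ is the missing direction, and it differentiates the
multiplier $a$ only along the level sets of a function $r$ that runs from
$M_1$ to $M_0$. The second shows that $\Re(\Theta f,f)$ has the same sign,
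up to lower order terms, under both boundary conditions. Small multipliers
take care of the error terms. Bounded functions of $r$ are admissible
multipliers however steep they are, and they produce a weight that tends to
infinity at $M_0$, $M_1$ and $E$ at once.

Several ingredients are borrowed. The norm (\ref{norm}) and the way $Q$ is
expanded are Catlin's, as presented in \cite{HL}. The frame at the corner is
that of \cite{HL} up to a unimodular factor, and the smallness of the mixed
commutator coefficients near $E$ is used there too. The use of the Levi
signature is the classical $Z(q)$ argument \cite{Ho,FK}. Expressing the
missing direction as a commutator is a standard device from Kohn's theory of
$\db_b$; see \cite{FK,CS}. Inequalities such as (\ref{max}) are known as
maximal estimates; see \cite{HR} for the Neumann problem on smooth domains.
The only results we quote are Friedrichs' lemma and basic facts on the Sobolev
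space $W^1$, together with interior ellipticity and a Hilbert space lemma for
the corollary.

\section{Set-up and statement of the main theorem}

Let $X$ be a complex manifold of dimension $n\ge3$ and $M\subset X$ a smooth
real hypersurface. Let $0$ be a regular value of $\varphi\in C^\infty(M)$. Put
$M_0=\{\varphi>0\}$ and $E=\{\varphi=0\}$, and suppose that $K=M_0\cup E$ is
compact. A neighborhood $\mathcal N$ of $E$ in $X$ is identified with
$\{x\in M:|\varphi(x)|<\epsilon_0\}\times(-2,2)$, with points $(x,t)$, so that
$M$ is given by $t=0$. A \emph{lunar domain}, written $S^{\epsilon_0}_\varphi$
in \cite{HL}, is a domain $\Omega\Subset X$ such that
$\Omega'=\ov\Omega\setminus E$ is a smooth manifold whose boundary consists of
two disjoint pieces $M_0$ and $M_1$, and
\begin{equation}\label{lune}
\begin{gathered}
\Omega\cap\mathcal N=\{\varphi>0,\ -1<r<0\},\qquad r=t\varphi(x)^{-4},\\
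M_1\cap\mathcal N=\{\varphi>0,\ r=-1\}.
\end{gathered}
\end{equation}

Fix a smooth Hermitian metric $\langle\,,\rangle_0$ on $X$, a smooth $(1,0)$
vector field $Z_n$ near $E$ with $Z_nt=1$, and a number $0<\lambda<2$. For a
$(1,0)$ vector $Z$ with $Zt=0$, put $H(Z)=Z-(Zr)(Z_nr)^{-1}Z_n$. We give
$\Omega'$ any smooth Hermitian metric which near $E$ satisfies
\begin{equation}\label{metric}
|H(Z)|^2=\varphi^{\lambda-4}|Z|_0^2,\qquad
\langle H(Z),Z_n\rangle=0,\qquad |Z_n|^2=\varphi^{2\lambda-8}.
\end{equation}
The metric of \cite{HL} is of this form, with a particular $Z_n$ and
$\lambda<\frac12$. Unless we say otherwise, lengths, the volume $dV$, the
$L^2$ product $(\,,)$ and the formal adjoint $\vartheta$ of $\db$ refer to
this metric.

Near a point of $M_0\cup M_1$, let $L_1,\dots,L_n$ be an orthonormal $(1,0)$
frame with $L_1,\dots,L_{n-1}$ tangent to the boundary, and let
$\omega^1,\dots,\omega^n$ be the dual frame. We write a $(0,q)$-form as
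$U=\sum_JU_J\ov\omega^J$. Sums run over increasing multi-indices, and $U_J$ is
extended antisymmetrically to the others. The boundary conditions are
\begin{align*}
\text{Dirichlet:}\quad&U_J=0\text{ on }M_0\text{ when }n\notin J,\\
\text{Neumann:}\quad&U_J=0\text{ on }M_1\text{ when }n\in J.
\end{align*}
Let $\mathcal E^q_c$ be the space of smooth $(0,q)$-forms with compact support
in $\Omega'$. Those satisfying the Neumann condition form $\mathcal B^q_-$,
and those satisfying both conditions form $\mathcal B^q$.

Fix $1\le q\le n$. For $U\in L^2_{(0,q)}(\Omega)$ and
$G\in L^2_{(0,q+1)}(\Omega)$, the equation $TU=G$ means that
$(U,\vartheta V)=(G,V)$ for all $V\in\mathcal B_-^{q+1}$. The same rule, one
degree lower, defines an operator $S$ from $L^2_{(0,q-1)}$ to $L^2_{(0,q)}$.
Both operators are closed and densely defined. Put
\[
\mathcal D^q=\Dom T\cap\Dom S^*,\qquad Q(U,U)=\|TU\|^2+\|S^*U\|^2 .
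\]
Then $\mathcal B^q\subset\mathcal D^q$. On $\mathcal D^q$ we have $T=\db$ and
$S^*=\vartheta$ in the sense of distributions in $\Omega$.

Let $N^+(K)$ and $N^-(K)$ be the least numbers of positive and of negative
Levi eigenvalues of $M$ at a point of $K$, and define $N^\pm(M_1)$ likewise.
Levi forms are computed from defining functions that are negative in $\Omega$.

\begin{theorem}[Huang--Li]\label{main}
Suppose that $N^+(K),N^-(M_1)\ge q+1$, or that $N^-(K),N^+(M_1)\ge n-q+1$.
Then there is a compact set $F\subset\Omega$ such that
\begin{equation}\label{est}
\int_{\Omega\setminus F}|U|^2dV\le Q(U,U)+\int_F|U|^2dV,
\qquad U\in\mathcal D^q .
\end{equation}
\end{theorem}

This gives Theorem 2.1 of \cite{HL}, with $\ov\Omega\setminus F$ as the
neighborhood of the boundary and with constant $1$.

\begin{corollary}\label{cor}
Under the same hypothesis, the range $R_S$ of $S$ is a closed subspace of
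finite codimension in the kernel $N_T$ of $T$.
\end{corollary}

\section{Existence of adapted frames near $\p\Omega$}

The following proposition contains all the geometry that we use.

\begin{proposition}\label{frames}
Under the hypothesis of Theorem \ref{main}, each $p\in\p\Omega$ has a
neighborhood $W$ in $X$ such that $W\cap\Omega'$ carries a smooth real
function $r$ and a smooth orthonormal $(1,0)$ frame $L_1,\dots,L_n$, with dual
frame $\omega^1,\dots,\omega^n$, having the following properties.
\begin{enumerate}
\item[(i)] We have $-1<r<0$ in $\Omega$, $r=0$ on $M_0$, and $r=-1$ on $M_1$.
Also $L_jr=0$ for $j<n$, while $h=L_nr$ is positive and tends to $+\infty$ at
each point of $W\cap E$.
\item[(ii)] The forms $d\omega^1,\dots,d\omega^n$ have bounded length.
\item[(iii)] For $j<n$ and $k\le n$, put $c_{jk}=\omega^n([L_j,\ov L_k])$.
Then $L_1c_{jk}$ and $\ov L_1c_{jk}$ are bounded, and
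$c_{jk}\to d_j\delta_{jk}$ at $p$. Here $d_1\ne0$, and among the real numbers
$d_1,\dots,d_{n-1}$ at least $q+1$ are positive or at least $n-q+1$ are
negative.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever (i) holds, $\omega^n=h^{-1}\p r$, and Cartan's formula for $d\p r$
gives
\begin{equation}\label{cjk}
c_{jk}=h^{-1}\,\p\db r(L_j,\ov L_k).
\end{equation}
We use (\ref{cjk}) to define $c_{jk}$ for $j=n$ as well, so that $(c_{jk})$ is
Hermitian. The condition $d_1\neq0$ is only a matter of numbering.

\smallskip
\emph{Case 1: $p\notin E$.} Let $\sigma$ be a local defining function of
$\Omega$. Choose an orthonormal basis $e_1,\dots,e_n$ of $T_p^{1,0}X$ such
that $e_1,\dots,e_{n-1}$ are tangent to the boundary and diagonalize the Levi
form. If $u$ is real and $u(p)=0$, then
\[
\p\db\big((1+u)\sigma\big)(e_j,\ov e_n)
=\p\db\sigma(e_j,\ov e_n)+(e_ju)(\ov e_n\sigma),\qquad j<n.
\]
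The numbers $e_ju$ can be prescribed freely, so we may assume that
$\p\db\sigma(e_j,\ov e_n)=0$ for $j<n$. Take $r=\sigma$ if $p\in M_0$, and
$r=-1-\sigma$ if $p\in M_1$. On a small $W$, choose a smooth orthonormal frame
as in (i) with $L_j(p)=e_j$ for $j<n$. The bounds hold by smoothness. By
(\ref{cjk}), the $d_j$ have the signs of the Levi eigenvalues if $p\in M_0$,
and the opposite signs if $p\in M_1$. This gives (iii).

\smallskip
\emph{Case 2: $p\in E$.} Take $r=t\varphi^{-4}$. Near $p$ in $X$, choose
smooth $\langle\,,\rangle_0$-orthonormal $(1,0)$ fields $Z_1,\dots,Z_{n-1}$
with $Z_jt=0$, such that $\p\db t(Z_j,\ov Z_k)=d_j\delta_{jk}$ at $p$. Since
$p\in K$, the $d_j$ have the required signs. Put
\[
s=\varphi^{2-\lambda/2},\qquad
\beta=\varphi^4Z_nr=1-4r\varphi^3Z_n\varphi .
\]
Then $s/\varphi\to0$ and $\beta\to1$ as $\varphi\to0$. For $j<n$,
\[
H_j:=H(Z_j)=Z_j+4r\varphi^3\beta^{-1}(Z_j\varphi)Z_n .
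\]
By (\ref{metric}), the frame
\[
L_j=sH_j\quad(j<n),\qquad L_n=s^2|\beta|\beta^{-1}Z_n
\]
is orthonormal. It satisfies (i), with $h=|\beta|\varphi^{-\lambda}$.
Evaluating on this frame, we see that near $E$
\begin{equation}\label{short}
|\alpha|=O(s^m)\quad\text{for each smooth $m$-form $\alpha$ on $X$.}
\end{equation}

Let $\mathcal A$ be the ring of functions $a(x,r)$ with $a$ smooth on
$B\times[-1,0]$, where $B$ is a small closed ball about $p$ in $M$. Its
elements are bounded. Since $t=r\varphi^4$, it contains the smooth functions
of $(x,t)$, and hence $\beta^{\pm1}$ and $|\beta|^{\pm1}$. The fields $H_j$
and $\ov H_j$ annihilate $r$ and send smooth functions of $x$ into
$\mathcal A$, so they preserve $\mathcal A$. Now
\begin{equation}\label{hess}
\varphi^4\p\db r=\p\db t
-\frac4\varphi\big(\p t\wedge\db\varphi+\p\varphi\wedge\db t\big)
+r\varphi^2\big(20\,\p\varphi\wedge\db\varphi-4\varphi\,\p\db\varphi\big).
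\end{equation}
Insert this in (\ref{cjk}), using $h^{-1}=|\beta|^{-1}s^{-2}\varphi^4$ and
$H_jt\in\varphi^3\mathcal A$. For $j,k<n$ we get
\[
c_{jk}\in|\beta|^{-1}\p\db t(Z_j,\ov Z_k)+\varphi^2\mathcal A,\qquad
c_{jn}\in\frac s\varphi\,\mathcal A,\qquad
c_{nn}\in\frac{s^2}\varphi\,\mathcal A .
\]
This gives the limits in (iii). It also gives the derivative bounds, because
$L_1=sH_1$ and $L_1(s/\varphi)=(1-\frac\lambda2)(s/\varphi)^2H_1\varphi$, and
similarly for $\ov L_1$.

Finally, let $\theta^1,\dots,\theta^n$ be dual to $Z_1,\dots,Z_n$. For $j<n$
we have $\omega^j=s^{-1}\theta^j$, so
\[
d\omega^j=-d\log s\wedge\omega^j+s^{-1}d\theta^j,\qquad
d\omega^n=-d\log h\wedge\omega^n-\sum_{k,l}c_{kl}\,\omega^k\wedge\ov\omega^l .
\]
By (\ref{short}), $|d\theta^j|=O(s^2)$ and $|d\log\varphi|=O(s/\varphi)$.
Since $|dr|=O(h)$, we also have $|d\beta|=O(\varphi^{3-\lambda})$. This proves
(ii).
\end{proof}

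By (ii), the brackets of the fields $L_j,\ov L_j$ are combinations of these
fields with bounded coefficients. Their divergences are bounded too, since
$(\dv L)\,dV=d(L\lrcorner\,dV)$. Hence, pointwise on $W\cap\Omega'$,
\begin{equation}\label{principal}
\begin{split}
\db U&=\sum_J\sum_j(\ov L_jU_J)\,\ov\omega^j\wedge\ov\omega^J+O(|U|),\\
\vartheta U&=-\sum_{|I|=q-1}\sum_j(L_jU_{jI})\,\ov\omega^I+O(|U|).
\end{split}
\end{equation}

We end the section with the usual reduction to smooth forms, which \cite{HL}
takes from \cite[Lemma 6.4]{Cat}. For completeness we include the standard
proof, by cut-offs as in \cite{AV} and tangential mollifiers as in
\cite{LP,Ho}.

\begin{lemma}\label{dense}
$\mathcal B^q$ is dense in $\mathcal D^q$ for the norm
$\|U\|+\|\db U\|+\|\vartheta U\|$.
\end{lemma}

\begin{proof}
Let $U\in\mathcal D^q$. Then
\begin{equation}\label{weak}
\begin{split}
(\db U,V)&=(U,\vartheta V)\quad\text{if $V\in\mathcal E_c^{q+1}$ vanishes near $M_1$},\\
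(\vartheta U,V)&=(U,\db V)\quad\text{if $V\in\mathcal E_c^{q-1}$ vanishes near $M_0$},
\end{split}
\end{equation}
because such forms $V$ lie in $\mathcal B_-^{q+1}$ and in $\Dom S$,
respectively. These identities persist when $U$ is multiplied by a function in
$C_c^\infty(\Omega')$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$. For large $\nu$, the function
$\chi_\nu=\chi(\nu\varphi)$, extended by $1$ away from $E$, lies in
$C_c^\infty(\Omega')$. By (\ref{short}), $|d\chi_\nu|=O(\nu^{\lambda/2-1})$,
so $\chi_\nu U\to U$ in the stated norm. By a partition of unity, it is enough
to approximate a form that satisfies (\ref{weak}) and has compact support in a
small chart of $\Omega'$.

We may take the chart to be relatively open in $\{y_{2n}\le0\}$. Use an
orthonormal frame with $L_jy_{2n}=0$ for $j<n$ and $\mu=L_ny_{2n}>0$. On
coefficients,
\[
\mu^{-1}\db=e\,\p_{y_{2n}}+P_1,\qquad
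\mu^{-1}\vartheta=-e^*\p_{y_{2n}}+P_2 .
\]
Here $e=\ov\omega^n\wedge{}$ is a constant matrix, and $P_1,P_2$ are first
order operators with smooth coefficients that differentiate only in
$y'=(y_1,\dots,y_{2n-1})$. Let $U^\delta$ be the mollification of $U$ in $y'$.
Friedrichs' lemma (\cite{Fr}, \cite[Appendix D]{CS}) states that
$PU^\delta-(PU)^\delta\to0$ in $L^2$ for any such operator $P$ and any
compactly supported $U\in L^2$. Hence $U^\delta\to U$ in the stated norm. The
$y'$-derivatives of $U^\delta$ are in $L^2$, and $e-e^*$ is invertible, so
$U^\delta\in W^1$.

If the chart meets $M_0$, then (\ref{weak}) says that $\db U$ remains in $L^2$
when $U$ is extended by zero to $y_{2n}>0$. The formula for $\mu^{-1}\db$ then
shows that the extension of $eU^\delta$ is in $W^1$. So $eU^\delta$ has zero
trace on $M_0$. In the same way, $e^*U^\delta$ has zero trace on $M_1$. These
are the two boundary conditions. It remains to approximate the coefficients of
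$U^\delta$ in $W^1$ by smooth functions, choosing these to vanish near the
boundary when the trace is zero.
\end{proof}

\section{The $L^2$-estimate near a boundary point}

Fix $p\in\p\Omega$ and the data of Proposition \ref{frames}, and shrink $W$ so
that $|c_{11}|\ge|d_1|/2$. In this section, $C$ and the constants in
$O(\cdot)$ depend only on these data. Let $U\in\mathcal B^q$ have support in
$W$. Put
\[
\Theta=L_n-\ov L_n,\qquad
(N_J,\rho_J)=\begin{cases}
(\ov L_n,\ 1+r)&\text{if }n\notin J,\\
(-L_n,\ -r)&\text{if }n\in J.
\end{cases}
\]
Then $\Theta r=0$ and $0\le\rho_J\le1$. For every $J$,
\begin{equation}\label{sym}
\ov N_J=N_J+\Theta,\qquad N_J\rho_J=h,\qquad
U_J=0\ \text{ where }\rho_J=1 .
\end{equation}
In this notation the Dirichlet and Neumann conditions look the same. Define
\begin{equation}\label{norm}
\|U\|_*^2=\|U\|^2+\sum_J\Big(\|N_JU_J\|^2
+\sum_{j<n}\big(\|L_jU_J\|^2+\|\ov L_jU_J\|^2\big)\Big).
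\end{equation}
Our first integration by parts concerns
\[
\Gamma_{jk}(f,g)=(L_jf,L_kg)-(\ov L_kf,\ov L_jg).
\]

\begin{lemma}\label{parts}
Let $j<n$ and $g\in C_c^\infty(W\cap\Omega')$. Suppose that $k<n$, or that
$k=n\notin J$ and $g=0$ on $M_1$. Then
\[
\Gamma_{jk}(U_J,g)=(c_{jk}\Theta U_J,g)+O(\|U\|_*\|g\|).
\]
\end{lemma}

\begin{proof}
Write $f=U_J$. The integrand of $\Gamma_{jk}(f,g)$ equals
\[
\ov L_k(\ov g\,L_jf)-L_j(\ov g\,\ov L_kf)+\ov g\,[L_j,\ov L_k]f .
\]
Apply the divergence theorem to the first two terms. Fields of index less than
$n$ are tangent to the boundary. If $k=n$, then $L_jf=0$ on $M_0$ and $g=0$ on
$M_1$. So there are no boundary terms. The divergences are bounded, and both
$L_jf$ and $\ov L_kf$ occur in (\ref{norm}). Thus these two terms contribute
$O(\|U\|_*\|g\|)$.

The field $[L_j,\ov L_k]-c_{jk}\Theta$ has bounded coefficients and no $L_n$
component. If $k<n$, it annihilates $r$, so it has no $\ov L_n$ component
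either. If $k=n$, then $\ov L_n=N_J$. In both cases it involves only
derivatives of $f$ that occur in (\ref{norm}).
\end{proof}

\begin{corollary}\label{mult}
For every $a\in C^\infty(W\cap\Omega')$ and all $J,J'$,
\[
|(a\Theta U_J,U_{J'})|\le C\sup|a|\;\|U\|_*^2
+C\sup\big(|L_1a|+|\ov L_1a|\big)\,\|U\|_*\|U\| .
\]
\end{corollary}

\begin{proof}
Take $j=k=1$ and $g=\ov a\,U_{J'}/c_{11}$ in Lemma \ref{parts}. Since $c_{11}$
is real,
\[
|(a\Theta U_J,U_{J'})|=|(c_{11}\Theta U_J,g)|
\le C\|U\|_*\big(\|L_1g\|+\|\ov L_1g\|+\|g\|\big).
\]
Now use the product rule and Proposition \ref{frames}(iii).
\end{proof}

The second integration by parts is in the normal direction.

\begin{lemma}\label{flux}
For every smooth $\psi:[0,1]\to[0,1]$ and every $J$,
\[
\int\psi'(\rho_J)\,h\,|U_J|^2dV+\Re\big(\psi(\rho_J)\Theta U_J,U_J\big)
\le C\|U\|_*\|U\|,
\]
with $C$ independent of $\psi$.
\end{lemma}

\begin{proof}
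Write $f=U_J$ and $Y=\Re N_J=N_J+\frac12\Theta$, and abbreviate
$\psi=\psi(\rho_J)$, $\psi'=\psi'(\rho_J)$. By (\ref{sym}), the real field
$\psi|f|^2Y$ vanishes where $\rho_J=1$. Where $\rho_J=0$, the field $Y$ points
into $\Omega$, because $Y\rho_J=h>0$. So the outward flux of $\psi|f|^2Y$ is
at most zero, and
\begin{align*}
0&\ge\int\dv(\psi|f|^2Y)\,dV\\
&=\int\psi'h|f|^2dV+\Re(\psi\Theta f,f)+2\Re(\psi N_Jf,f)
+\int\psi|f|^2\dv Y\,dV .
\end{align*}
The last two terms are $O(\|U\|_*\|U\|)$.
\end{proof}

\begin{theorem}\label{local}
There is a neighborhood $W_p\subset W$ of $p$ such that every
$U\in\mathcal B^q$ with support in $W_p$ satisfies
\begin{align}
\|U\|_*^2&\le C\big(Q(U,U)+\|U\|^2\big),\label{max}\\
\int w_p|U|^2dV&\le C\big(Q(U,U)+\|U\|^2\big),
\qquad w_p=\frac{h}{\sqrt{|r|(1+r)}}.\label{weight}
\end{align}
\end{theorem}

\begin{proof}
Let $\e>0$, to be fixed below. Choose $W_p$ so that
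$|c_{jk}-d_j\delta_{jk}|\le\e$ on $W_p\cap\Omega'$ for $j<n$, $k\le n$. The
constants do not depend on $\e$. Put
\begin{gather*}
R=\e\|U\|_*^2+\|U\|_*\|U\|,\qquad \tau_J=\Re(\Theta U_J,U_J),\\
P_J=\sum_{j\notin J}\|\ov L_jU_J\|^2+\sum_{j\in J}\|L_jU_J\|^2,
\end{gather*}
where $j$ runs from $1$ to $n$. Expanding the squares of the principal parts
in (\ref{principal}), we obtain
\[
\sum_JP_J+2\Re\sum_{|I|=q-1}\ \sum_{\substack{j<k\\ j,k\notin I}}
\Gamma_{jk}(U_{jI},U_{kI})\le2Q(U,U)+C\|U\|^2 .
\]
Lemma \ref{parts} applies to each $\Gamma_{jk}$ here, since for $k=n$ we have
$n\notin jI$ and $U_{nI}=0$ on $M_1$. By Corollary \ref{mult} with $a=c_{jk}$,
each of them is $O(R)$. Hence
\begin{equation}\label{diag}
\sum_JP_J\le2Q(U,U)+CR .
\end{equation}
The same two results, with $k=j$ and $a=c_{jj}-d_j$, give
\begin{equation}\label{swap}
\|L_jU_J\|^2-\|\ov L_jU_J\|^2=d_j\tau_J+O(R),\qquad j<n .
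\end{equation}

We now bound $\tau_J$ from both sides. Lemma \ref{flux} with $\psi=1$ gives
$\tau_J\le CR$. The set $J$ has $q$ elements and its complement has $n-q$. So
Proposition \ref{frames}(iii) provides an index $j<n$ such that either
$j\notin J$ and $d_j>0$, or $j\in J$ and $d_j<0$. In both cases (\ref{swap})
gives $|d_j|\tau_J\ge-P_J-CR$. Therefore
\[
|\tau_J|\le C(P_J+R).
\]

The sum $P_J$ contains $\|N_JU_J\|^2$. For each $j<n$ it also contains one of
$\|L_jU_J\|^2$ and $\|\ov L_jU_J\|^2$, and (\ref{swap}) now bounds the other by
$C(P_J+R)$. Summing over $J$ and using (\ref{diag}), we find
\[
\|U\|_*^2\le C\big(Q(U,U)+\e\|U\|_*^2+\|U\|_*\|U\|\big).
\]
Fix $\e$ with $C\e\le\frac12$. Then (\ref{max}) follows.

For (\ref{weight}), note that $L_1$ and $\ov L_1$ annihilate
$a=\psi(\rho_J)$. So Lemma \ref{flux} and Corollary \ref{mult} give
\[
\int\psi'(\rho_J)\,h\,|U_J|^2dV\le C\|U\|_*^2
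\]
for all smooth $\psi:[0,1]\to[0,1]$, with one constant $C$. Since
$\int_0^1(u(1-u))^{-1/2}du=\pi$, we may take
\[
\psi(\rho)=\frac1\pi\int_0^\rho\frac{du}{\sqrt{u(1-u)+\eta}},\qquad\eta>0 .
\]
For every $J$ we have $\rho_J(1-\rho_J)=|r|(1+r)$. Let $\eta\downarrow0$, sum
over $J$, and apply (\ref{max}).
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{frames}(i), the function $w_p$ on $W_p\cap\Omega$ tends to
$+\infty$ at every point of $W_p\cap\p\Omega$. Indeed, at a point of
$M_0\cup M_1$ its denominator tends to $0$ and $h$ has a positive limit, while
at a point of $E$ we have $w_p\ge2h\to\infty$.

Cover the compact set $\p\Omega$ by finitely many open sets $W_{p_\alpha}$.
Choose real functions $\zeta_\alpha\in C_c^\infty(W_{p_\alpha})$ with
$\sum\zeta_\alpha^2=1$ on $\p\Omega$. They are smooth on $X$, so
$|d\zeta_\alpha|$ is bounded on $\Omega$ by (\ref{short}). For
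$U\in\mathcal B^q$ we therefore have $\zeta_\alpha U\in\mathcal B^q$ and
\[
Q(\zeta_\alpha U,\zeta_\alpha U)\le C\big(Q(U,U)+\|U\|^2\big).
\]
Apply (\ref{weight}) to each $\zeta_\alpha U$ and add. With
$w=c\sum\zeta_\alpha^2w_{p_\alpha}$ and $c>0$ small enough, we get
\begin{equation}\label{global}
\int_\Omega w|U|^2dV\le Q(U,U)+\|U\|^2 .
\end{equation}
By Lemma \ref{dense} and Fatou's lemma, (\ref{global}) holds for all
$U\in\mathcal D^q$.

The function $w\ge0$ is continuous on $\Omega$ and tends to $+\infty$ at every
point of $\p\Omega$. Thus $F=\{w\le2\}$ is a compact subset of $\Omega$, and
\[
2\int_{\Omega\setminus F}|U|^2dV
\le Q(U,U)+\int_{\Omega\setminus F}|U|^2dV+\int_F|U|^2dV .
\]
This is (\ref{est}).\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Green's formula, a form $V\in\mathcal E_c^{q+1}$ satisfies the Neumann
condition exactly when $(V,\db V')=(\vartheta V,V')$ for all
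$V'\in\mathcal E^q_c$ vanishing near $M_0$. Since $\db^2=0$ and
$\vartheta^2=0$, this property passes from $V$ to $\vartheta V$. So
$\vartheta\mathcal B_-^{q+1}\subset\mathcal B_-^q$, which gives
$R_S\subset N_T$.

Consider a sequence in $\mathcal D^q$ on which $Q(U,U)+\|U\|^2$ is bounded.
Since $\db+\vartheta$ is elliptic, the sequence is bounded in
$W^1_{\rm loc}(\Omega)$. By (\ref{global}), the integrals of $|U|^2$ outside
the compact set $\{w\le m\}$ are uniformly $O(1/m)$. Rellich's lemma then gives
a subsequence that converges in $L^2$. For closed densely defined operators
with $R_S\subset N_T$, this compactness property implies that $R_S$ is closed
and that $\mathcal H=N_T\cap\ker S^*$ is finite dimensional
\cite[Theorems 1.1.2 and 1.1.3]{Ho}. Hence $N_T=R_S\oplus\mathcal H$.
\end{proof}

\begin{remark}
The boundary estimate in the closing remark of \cite{HL} follows as well. In
Lemma \ref{flux}, the field $Y$ is normal to the boundary and has constant
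length. For $\psi=1$, the flux that we discarded is thus a fixed negative
multiple of $\int_{M_0\cup M_1}|U_J|^2dS$. By Corollary \ref{mult} with $a=1$,
it is $O(\|U\|_*^2)$. Applying this to each $\zeta_\alpha U$, and then using
(\ref{max}) and (\ref{est}), we obtain
\[
\int_{M_0\cup M_1}|U|^2dS+\|U\|^2\le C\Big(Q(U,U)+\int_F|U|^2dV\Big),
\qquad U\in\mathcal B^q .
\]
\end{remark}

\begin{thebibliography}{Cat}

\bibitem[AV]{AV} A. Andreotti and E. Vesentini, Carleman estimates for the
Laplace--Beltrami equation on complex manifolds, Publ. Math. IH\'ES 25 (1965),
81--130.

\bibitem[Cat]{Cat} D. Catlin, Sufficient conditions for the extension of CR
structures, J. Geom. Anal. 4 (1994), 467--538.

\bibitem[CH]{CH} D. Chakrabarti and P. S. Harrington, A modified
Morrey--Kohn--H\"ormander identity and applications to the $\db$-problem,
arXiv:1811.03715.

\bibitem[CS]{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential
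Equations in Several Complex Variables}, AMS/IP Studies in Advanced
Mathematics 19, 2001.

\bibitem[FK]{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann Problem for
the Cauchy--Riemann Complex}, Annals of Mathematics Studies 75, Princeton
University Press, 1972.

\bibitem[Fr]{Fr} K. O. Friedrichs, The identity of weak and strong extensions
of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem[HR]{HR} P. S. Harrington and A. Raich, Maximal estimates for the
$\db$-Neumann problem on non-pseudoconvex domains, arXiv:2201.02679.

\bibitem[Ho]{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\db$ operator, Acta Math. 113 (1965), 89--152.

\bibitem[HL]{HL} X. Huang and X. Li, $\db$-equation on a lunar domain with
mixed boundary conditions, Trans. Amer. Math. Soc. 368 (2016), 6915--6937.
We follow the numbering of arXiv:1210.5018.

\bibitem[LP]{LP} P. D. Lax and R. S. Phillips, Local boundary conditions for
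dissipative symmetric linear differential operators, Comm. Pure Appl. Math. 13
(1960), 427--455.

\bibitem[LS]{LS} X. Li and M.-C. Shaw, The $\db$-equation on an annulus with
mixed boundary conditions, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013),
399--411.

\end{thebibliography}
\end{document}
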